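\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bhat}{\widehat{\beta}_n}

\begin{document}

\title{The weakest excitation condition for quantile and other convex M-estimators in stochastic regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the regressors of a linear model depend on past errors, least squares is strongly consistent under the Lai--Wei condition $\log\Lambda_n=o(\lambda_n)$, where $\lambda_n\to\infty$ and $\Lambda_n$ are the extreme eigenvalues of the Gram matrix. We determine the corresponding condition for M-estimators with a convex Lipschitz loss, a class that contains least absolute deviations, quantile and Huber regression. The Lai--Wei condition is insufficient for every one of these estimators. For errors with a finite mean the correct condition is $(\log\Lambda_n)^2=o(\lambda_n)$: it suffices for arbitrary predictable regressors, and $o$ cannot be replaced by $O$. For bounded regressors we recover the Lai--Wei condition and rate without moment assumptions, by means of a finite-sample, time-uniform inequality that holds in any separable Hilbert space. As an application, we prove strong consistency in autoregressions with arbitrary characteristic roots.
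\end{abstract}

\section{Introduction}

Consider the stochastic regression model
\begin{equation}\label{eq:model}
Y_t=x_t^{\top}\beta+\epsilon_t,\quad (t=1,2,\ldots),
\end{equation}
where $\beta\in\R^d$ is unknown and, for some filtration $(\F_t)$, the regressor $x_t$ is $\F_{t-1}$-measurable and the error $\epsilon_t$ is $\F_t$-measurable. Autoregressions, feedback control systems and sequentially designed experiments are all of this form. Let $\lambda_n$ and $\Lambda_n$ be the smallest and largest eigenvalues of $S_n=\sum_{t\le n}x_tx_t^{\top}$, and put $L_n=\log(e+\Lambda_n)$.

For least squares, the amount of excitation needed to identify $\beta$ is known exactly. \citet{LW82} showed that, for martingale difference errors with bounded conditional moments of some order above two, the squared estimation error is almost surely $O(L_n/\lambda_n)$ whenever $\lambda_n\to\infty$. Hence
\begin{equation}\label{eq:LW}
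L_n=o(\lambda_n)
\end{equation}
implies strong consistency, and they showed by an example that $L_n=O(\lambda_n)$ does not. \citet{LW83} then proved consistency in autoregressions with arbitrary roots. Finite-sample counterparts for sub-Gaussian errors, due to \citet{APS11} and, in Hilbert spaces, \citet{AY12}, underlie much of the theory of linear and kernel bandits.

Our subject is the same question for the M-estimator $\bhat$, defined as any minimizer of
\begin{equation}\label{eq:M}
\theta\mapsto\sum_{t=1}^n\rho(Y_t-x_t^{\top}\theta),
\end{equation}
where $\rho$ is convex and Lipschitz. The absolute loss, the quantile loss and Huber's loss are the standard choices when the errors are heavy-tailed or a conditional quantile is of interest. These estimators have no closed form, and the recursion on which the least-squares proofs rest is not available for them.

The existing results concern either other estimators or more regular designs. \citet{CHY99} established consistency under \eqref{eq:LW} for quasi-likelihood estimators, and \citet{Sk00} treated nonlinear least squares. \citet{ZG24} reached \eqref{eq:LW} with a recursive, reweighted absolute deviations algorithm, which is not the minimizer of \eqref{eq:M}. For the minimizer itself there are results on stationary autoregressions \citep{GS79,DKL92}, on a unit root \citep{He96} and on persistently excited systems \citep{KL26}. Recent time-uniform bounds under adaptive sampling address likelihood-based estimators in generalized linear models \citep{CFKN25,Ja26}, while the Hilbert space theory of \citet{Ka20,Ka26} for non-smooth losses assumes fixed or independently sampled designs. To our knowledge it has remained open whether \eqref{eq:LW} is sufficient for \eqref{eq:M} and, if not, what should replace it.

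We show that for errors with a finite mean the weakest excitation condition is
\begin{equation}\label{eq:square}
L_n^2=o(\lambda_n).
\end{equation}
The square has a simple explanation. Feedback can create a spurious gain of order $L_n$ in the objective function at a wrong parameter value. A single regressor of size $G$ adds $G^2$ to the Gram matrix, but a loss of linear growth charges only about $G$ for misfitting it. Large regressors are the only obstruction: if the regressors are bounded, then \eqref{eq:LW} suffices and the errors need no moments at all. Neither differentiability of $\rho$ nor stationarity of the data is required for these conclusions.

\section{Main results: excitation conditions and rates of convergence}

We write $\E_{t-1}$ and $\Pb_{t-1}$ for expectation and probability given $\F_{t-1}$, and set
\begin{equation*}
D_t(u)=\rho(\epsilon_t-u)-\rho(\epsilon_t),\qquad M_t(u)=\E_{t-1}\{D_t(u)\},\qquad R_n(\delta)=\sum_{t=1}^nD_t(x_t^{\top}\delta).
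\end{equation*}
Thus $\bhat-\beta$ minimizes the convex function $R_n$, and $R_n(0)=0$. Our conditions are as follows.

\begin{itemize}
\item[(A1)] The loss $\rho:\R\to[0,\infty)$ is convex and $1$-Lipschitz, $\rho(0)=0$, and $\rho(x)\to\infty$ as $|x|\to\infty$.
\item[(A2)] There are constants $0<a\le b$ and $\kappa>0$ such that, almost surely and for every $t$, $M_t(u)\ge au^2$ for $|u|\le\kappa$ and $M_t(u)\le bu^2$ for all $u$.
\item[(A3)] There are $\alpha\in(0,1]$ and a random variable $W\ge0$ with $\E\{W^{\alpha}\}<\infty$ such that, almost surely, $\Pb_{t-1}(|\epsilon_t|>x)\le\Pb(W>x)$ for all $t$ and $x$.
\end{itemize}

The Lipschitz constant in (A1) is only a normalization. Under (A1) minimizers of \eqref{eq:M} exist, and our statements apply to all of them. Condition (A2) expresses Fisher consistency and is local in nature. Indeed, $M_t(u)\le|u|$, so the upper bound needs checking only near zero, and convexity extends the lower bound to
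\begin{equation}\label{eq:huber}
M_t(u)\ge a\min(u^2,\kappa|u|),\quad u\in\R.
\end{equation}
In particular, $\kappa$ may be enlarged if $a$ is reduced in proportion. Condition (A3) holds for independent, identically distributed (i.i.d.) errors with $\E\{|\epsilon_1|^\alpha\}<\infty$, and also whenever a conditional moment of order above $\alpha$ is uniformly bounded.

Example 1 (LAD and quantile regression). Let $\rho(x)=x\{q-\mathcal{I}(x<0)\}$ with $q\in(0,1)$, so that $M_t(u)=\int_0^u\{\Pb_{t-1}(\epsilon_t\le s)-q\}ds$. If the conditional $q$-quantile of $\epsilon_t$ is zero and the conditional density lies between $f_1>0$ and $f_2$ on $[-\kappa,\kappa]$, then (A2) holds with $a=f_1/2$ and $b=\max(f_2/2,1/\kappa)$.

Example 2 (Huber). Let $\rho'(x)=\max\{-1,\min(x/k,1)\}$. If the errors are conditionally symmetric and $\Pb_{t-1}(|\epsilon_t|\le k/2)\ge p_0>0$, then (A2) holds with $a=p_0/(2k)$, $b=1/(2k)$ and $\kappa=k/2$.

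Example 3 (General losses). Let $\psi$ be the right derivative of $\rho$, and let the $\epsilon_t$ be i.i.d.\ and independent of $\F_{t-1}$. Then (A2) follows from $\E\{\psi(\epsilon_1+u)\}=\xi u+o(u)$ with $\xi>0$, the identifiability condition used by \citet{Ka20}. Every law with a bounded, continuous and positive density satisfies it after a shift.

Our first theorem places no restriction on the size of the regressors or on the way they are chosen.

\begin{theorem}\label{thm:suff}
Assume (A1)--(A3). Almost surely on the event $\{L_n^{2/\alpha}=o(\lambda_n)\}$,
\begin{equation*}
(\bhat-\beta)^{\top}S_n(\bhat-\beta)=O(L_n^{2/\alpha}),\quad\text{and hence}\quad\|\bhat-\beta\|^2=O(L_n^{2/\alpha}/\lambda_n)\to0.
\end{equation*}
\end{theorem}

For $\alpha=1$ this is the sufficiency of \eqref{eq:square}. The next theorem shows that the condition cannot be weakened, for any loss in our class.

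\begin{theorem}\label{thm:sharp}
Assume (A1). Let the errors be i.i.d., with $\E\{\rho(\epsilon_1)\}>0$ and $\E\{|\epsilon_1|^{\alpha}\}<\infty$ for some $\alpha>0$. Let $\gamma\ge1$ and $m>0$ be such that, almost surely, $\sum_{t\le n}|\epsilon_t|\ge mn^{\gamma}$ for all large $n$. Then there exist predictable regressors in $\R^2$ and a constant $c>0$ such that
\begin{equation*}
\liminf_{n\to\infty}\lambda_n/L_n^{2\gamma}>0\quad\text{almost surely},\qquad\Pb(\|\bhat-\beta\|>c)\to1.
\end{equation*}
If $\E\{|\epsilon_1|\}<\infty$, then almost surely $\|\bhat-\beta\|>c$ for all large $n$.
\end{theorem}

The choice $\gamma=1$ is always admissible, so $L_n^2=O(\lambda_n)$ does not guarantee consistency. With Gaussian errors, for example, least squares is consistent along the design of Theorem~\ref{thm:sharp}, whereas median and Huber regression are not. The exponent $2/\alpha$ in Theorem~\ref{thm:suff} is also optimal for $\alpha<1$. Given $1\le\gamma<1/\alpha$, take errors as in Example 3 with $\Pb(|\epsilon_1|>x)\asymp x^{-\alpha'}$, where $\alpha<\alpha'<1/\gamma$. They satisfy (A2) and (A3), and the Borel--Cantelli lemma gives $\max_{t\le n}|\epsilon_t|\ge n^{\gamma}$ for all large $n$.

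We turn to regressors of moderate size, for which we can give a finite-sample result that is free of the dimension. Let $x_t$ and $\beta$ lie in a separable Hilbert space $\mathcal{H}$, with $x_t^{\top}\beta$ denoting the inner product. Kernel regression at adaptively chosen points is the case in which $x_t$ represents evaluation at the $t$th point. Fix $\mu>0$ and a closed convex set $\Theta\ni\beta$, and let $\widehat{\beta}_{n,\mu}$ minimize
\begin{equation*}
\sum_{t=1}^n\rho(Y_t-x_t^{\top}\theta)+\mu\|\theta\|^2
\end{equation*}
over $\Theta$. With $K_n=(x_s^{\top}x_t)_{s,t\le n}$, define
\begin{equation*}
\|\delta\|_n^2=a\sum_{t=1}^n(x_t^{\top}\delta)^2+\mu\|\delta\|^2,\qquad\Gamma_n=\log\det(I+a\mu^{-1}K_n).
\end{equation*}

\begin{theorem}\label{thm:finite}
Assume (A1) and (A2), let $z>0$ and put $r_n^2=60(\mu\|\beta\|^2+ba^{-2}\Gamma_n+a^{-1}z)$. With probability at least $1-2e^{-z}$,
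\begin{equation*}
\|\widehat{\beta}_{n,\mu}-\beta\|_n\le r_n
\end{equation*}
simultaneously for all $n$ such that
\begin{equation}\label{eq:range}
\max_{t\le n}|x_t^{\top}(\theta-\beta)|\le\kappa\quad\text{for all }\theta\in\Theta\text{ with }\|\theta-\beta\|_n\le r_n.
\end{equation}
\end{theorem}

Up to constants, this is the confidence ellipsoid of \citet{AY12} for ridge regression with sub-Gaussian errors, but it holds for non-smooth losses and for errors without moments. Condition \eqref{eq:range} is easily met when $\|x_t\|\le1$. If $\Theta$ is a ball of radius $B$, it holds for every $n$ once $\kappa$ has been enlarged to $2B$. If $\Theta=\mathcal{H}$, enlarge $\kappa$ to at least $11\|\beta\|$. Then \eqref{eq:range} holds as soon as $\mu\ge120\kappa^{-2}(ba^{-2}\Gamma_n+a^{-1}z)$.

The inequality behind Theorem~\ref{thm:finite} also applies to the unpenalized estimator in $\R^d$.

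\begin{cor}\label{cor:bounded}
Assume (A1) and (A2). Almost surely on the event that $\lambda_n\to\infty$ and $L_n\max_{t\le n}\|x_t\|^2=o(\lambda_n)$,
\begin{equation*}
\|\bhat-\beta\|^2=O(L_n/\lambda_n).
\end{equation*}
In particular, for bounded regressors \eqref{eq:LW} implies strong consistency.
\end{cor}

\section{Application: autoregressions with arbitrary roots}

Let $Y_t=\beta_1Y_{t-1}+\cdots+\beta_pY_{t-p}+\epsilon_t$, where the errors are i.i.d., non-degenerate and independent of the initial values. This is \eqref{eq:model} with $x_t=(Y_{t-1},\ldots,Y_{t-p})^{\top}$. The characteristic roots are the zeros of $\omega^p-\beta_1\omega^{p-1}-\cdots-\beta_p$.

\begin{theorem}\label{thm:AR}
Assume (A1) and (A2).
\begin{itemize}
\item[(i)] If no root lies outside the closed unit disc and $\E\{|\epsilon_1|^{\alpha}\}<\infty$ for some $\alpha\in(0,1]$, then $\|\bhat-\beta\|^2=O(n^{-1}\log^{1/\alpha}n)$ almost surely.
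\item[(ii)] If $\E\{|\epsilon_1|\}<\infty$, then $\bhat\to\beta$ almost surely for every $\beta\in\R^p$.
\end{itemize}
\end{theorem}

Part (i) allows real and complex unit roots of any multiplicity. Part (ii) is the analogue for M-estimators of the theorem of \citet{LW83}, with a finite mean in place of their moment of order above two. It does not follow from Theorem~\ref{thm:suff}, because $L_n$ grows linearly in the presence of an explosive root.

\section{Concluding remarks}

Under feedback, a bounded score has a definite price. It removes the need for a finite variance, but it squares the excitation required in the worst case. The price is due to large regressors and disappears when they are bounded.

We have not treated losses that grow faster than linearly, such as $|x|^q$ with $1<q<2$, or explosive autoregressions whose errors have an infinite mean. In addition, the radius in Theorem~\ref{thm:finite} involves $a$, $b$ and $\|\beta\|$, so its use for inference requires bounds on these quantities.

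\section*{Appendix: Proofs}

Throughout, $u_t=x_t^{\top}\delta$. The letter $c$ denotes a positive constant and $C$ an almost surely finite random variable. Both may change from line to line, but neither depends on $n$ or $\delta$. Conditional expectations are taken under a regular conditional law of $\epsilon_t$, so predictable values may be substituted for $u$. By (A1) there are $\ell\in(0,1]$ and $\ell_0\ge0$ with $\rho(x)\ge\ell|x|-\ell_0$, whence
\begin{equation}\label{eq:coercive}
D_t(u)\ge\ell|u|-2|\epsilon_t|-\ell_0.
\end{equation}
We use two standard facts repeatedly. A convex function that vanishes at $0$ and is positive on a sphere about $0$ has all its minimizers inside that sphere. By Ville's inequality, a nonnegative supermartingale started at $1$ ever exceeds $e^z$ with probability at most $e^{-z}$, and is therefore almost surely bounded.

\subsection*{Two lemmas}

For $\nu>0$ put $V_t=\nu I+S_t$, $h_t=x_t^{\top}V_t^{-1}x_t$ and $H_n=\log\det(V_n/\nu)$. Then $h_t$ is predictable and $1-h_t=\det V_{t-1}/\det V_t$, so that $0\le h_t<1$ and $\sum_{t\le n}h_t\le H_n$. For fixed $\nu$ we have $H_n=O(L_n)$. For $\tau>0$ let $\pi$ be the law $N(0,\tau^2I/(4\nu))$ on $\R^d$. For a function $G_t$ on $\R$ write
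\begin{equation*}
\overline{G}_t=\int G_t(\tau h_t^{1/2}y)\phi(y)dy,
\end{equation*}
where $\phi$ is the standard normal density.

The first lemma is deterministic. It turns a bound on a Gaussian mixture into a bound at every point, with convexity in the role usually played by smoothness. Mixtures and the variational inequality used below are standard \citep{dKL04,Ca07}. Related uses of convexity appear in \citet{Po91}, \citet{HAK07} and \citet{CFKN25}.

\begin{lemma}\label{lem:mix}
Let $G_1,\ldots,G_n$ be convex with $G_t(0)=0$, and let $g\ge0$ be even and nondecreasing on $[0,\infty)$. Suppose that all these functions grow at most quadratically, and put
\begin{equation*}
Z_n=\int\exp\Big\{\sum_{t=1}^n(g-G_t)(x_t^{\top}\theta)\Big\}\pi(d\theta).
\end{equation*}
Then, for every $\delta\in\R^d$,
\begin{equation*}
\sum_{t=1}^nG_t(u_t)\ge\sum_{t=1}^ng(u_t/2)-2\log Z_n-H_n-\frac{\nu\|\delta\|^2}{\tau^2}-\sum_{t=1}^n\overline{G}_t.
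\end{equation*}
\end{lemma}

\begin{proof}
Let $\zeta\sim N(0,\tau^2V_n^{-1})$ and let $Q$ be the law of $(\delta+\zeta)/2$. The Kullback--Leibler divergence of $Q$ from $\pi$ satisfies
\begin{equation*}
2\,\mathrm{KL}(Q,\pi)=\mathrm{tr}(\nu V_n^{-1})-d+H_n+\nu\|\delta\|^2/\tau^2\le H_n+\nu\|\delta\|^2/\tau^2,
\end{equation*}
and Jensen's inequality gives
\begin{equation*}
\log Z_n\ge\sum_{t=1}^n\int(g-G_t)(x_t^{\top}\theta)Q(d\theta)-\mathrm{KL}(Q,\pi).
\end{equation*}
By symmetry $|u_t+x_t^{\top}\zeta|\ge|u_t|$ with probability at least $1/2$, so $\int g(x_t^{\top}\theta)Q(d\theta)\ge g(u_t/2)/2$. By convexity,
\begin{equation*}
2\int G_t(x_t^{\top}\theta)Q(d\theta)\le G_t(u_t)+\E_{\zeta}\{G_t(x_t^{\top}\zeta)\}\le G_t(u_t)+\overline{G}_t.
\end{equation*}
The last step holds because $x_t^{\top}V_n^{-1}x_t\le h_t$, and the mean of a convex function of a centred normal variable is nondecreasing in the variance. Combining these bounds proves the lemma.
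\end{proof}

\begin{lemma}\label{lem:bar}
Assume (A1) and (A2). With probability at least $1-e^{-z}$, $\sum_{t\le n}\overline{D}_t\le2b\tau^2H_n+\tau z$ for all $n$. In particular, $\sum_{t\le n}\overline{D}_t\le CL_n$ for fixed $\nu$ and $\tau$.
\end{lemma}

\begin{proof}
Jensen's inequality and (A1) give $0\le\overline{D}_t\le\tau$, and (A2) gives $\E_{t-1}\{\overline{D}_t\}\le b\tau^2h_t$. Since $e^y\le1+2y$ on $[0,1]$, the process $\exp\{\sum_{t\le n}(\overline{D}_t/\tau-2b\tau h_t)\}$ is a supermartingale. Apply Ville's inequality.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:suff}}

The theorem follows from a uniform lower bound for the objective function.

\begin{prop}\label{prop:main}
Assume (A1)--(A3). Almost surely, for all $n$ and all $\|\delta\|\le1$,
\begin{equation*}
R_n(\delta)\ge c\Big(\sum_{t=1}^nu_t^2\Big)^{1/2}+c\sum_{t=1}^n\min(u_t^2,1)-CL_n^{1/\alpha}.
\end{equation*}
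\end{prop}

Indeed, let $K>C/c$ and consider those $\delta$ with $\delta^{\top}S_n\delta=K^2L_n^{2/\alpha}$. On the event in Theorem~\ref{thm:suff} they all satisfy $\|\delta\|\le1$ for large $n$, and then $R_n(\delta)>0$. Hence $\bhat-\beta$ lies inside this ellipsoid, as claimed.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Take $\nu=1$. Let $\psi_t$ be the right derivative of $\rho$ at $\epsilon_t$ and put $B_t(u)=D_t(u)+\psi_tu$. This function is convex and $0\le B_t(u)\le2|u|$. Since $-u\E_{t-1}\{\psi_t\}\le M_t(u)\le bu^2$ for all $u$, we have $\E_{t-1}\{\psi_t\}=0$ and $\E_{t-1}\{B_t(u)\}=M_t(u)$.

\emph{Step 1: the terms $B_t$.} Put $c_{\kappa}=(1-e^{-2\kappa})/(2\kappa)$, so that $e^{-y}\le1-c_{\kappa}y$ on $[0,2\kappa]$, and let $g(u)=c_{\kappa}a\min(u^2,\kappa^2)$. By (A2), $\E_{t-1}\{e^{-B_t(u)}\}\le e^{-g(u)}$ for $|u|\le\kappa$. The bound extends to all $u$ because $B_t$ is nondecreasing in $|u|$ on each half-line. With $G_t=B_t$ and $\tau=1$, the process $Z_n$ is thus a supermartingale. As $\overline{B}_t=\overline{D}_t$, the two lemmas give
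\begin{equation}\label{eq:B}
\sum_{t=1}^nB_t(u_t)\ge c\sum_{t=1}^n\min(u_t^2,1)-CL_n,\quad\|\delta\|\le1.
\end{equation}

\emph{Step 2: setting aside the influential observations.} Enlarge the probability space and the filtration by independent symmetric signs $\sigma_1,\sigma_2,\ldots$, independent of the data, with $\sigma_t$ revealed at time $t$. Let $\vartheta=\ell/6$ and
\begin{equation*}
J_t(u)=D_t(u)-\vartheta B_t(u)-\vartheta\sigma_tu=(1-\vartheta)D_t(u)-\vartheta(\psi_t+\sigma_t)u.
\end{equation*}
Then $J_t$ is convex and $|J_t(u)|\le2|u|$. By \eqref{eq:huber} and \eqref{eq:coercive},
\begin{equation}\label{eq:J}
\E_{t-1}\{J_t(u)\}\ge\frac a2\Big(u^2-\frac{|u|^3}{\kappa}\Big),\qquad J_t(u)\ge\frac{\ell|u|}{2}-2|\epsilon_t|-\ell_0.
\end{equation}

We shall use Borell's lemma in the following form \citep[Theorem 2.4.6]{BGVV14}. There is a universal constant $k_0\ge1$ such that, for every probability measure $\Pi$ on $\R^d$ with a log-concave density, every linear form $U$ and every $k\ge1$,
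\begin{equation}\label{eq:borell}
\Big(\int|U|^kd\Pi\Big)^{1/k}\le k_0k\int|U|d\Pi.
\end{equation}
Define the constants
\begin{equation*}
m_*=\frac{\kappa}{54k_0^3},\quad\eta=\min\Big(\frac1{4ek_0m_*},\frac a{960k_0^2}\Big),\quad c_1=\frac{1-e^{-\eta\ell m_*/4}}{16k_0^2},\quad\tau=\frac{c_1}{\eta}.
\end{equation*}
We construct a predictable set $\A$ of indices and convex functions $G_t$ recursively. Let $\Pi_{t-1}$ be the probability measure proportional to $\exp\{-\sum_{s<t}G_s(x_s^{\top}\theta)\}\pi(d\theta)$, which is log-concave. Write $U=x_t^{\top}\theta$ and $m_t=\int|U|d\Pi_{t-1}$. Put $t$ in $\A$ if and only if $m_t>m_*$, and set
\begin{equation*}
G_t(u)=\begin{cases}\eta\ell|u|/2,&t\in\A,\\ \eta J_t(u),&t\notin\A.\end{cases}
\end{equation*}
Let $N_n$ be the number of $t\le n$ in $\A$, and form $Z_n$ with $g=0$, so that $Z_t/Z_{t-1}=\int e^{-G_t(U)}d\Pi_{t-1}$. We claim that $Z_ne^{c_1N_n}$ is a supermartingale.

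If $t\in\A$, the Paley--Zygmund inequality and \eqref{eq:borell} give $\Pi_{t-1}(|U|\ge m_t/2)\ge1/(16k_0^2)$. Hence $Z_t/Z_{t-1}\le1-c_1\le e^{-c_1}$.

If $t\notin\A$, put $v=\int U^2d\Pi_{t-1}\ge m_t^2$. By \eqref{eq:borell}, $\int|U|^3d\Pi_{t-1}\le27k_0^3m_*v=\kappa v/2$. Expanding the exponential and using \eqref{eq:borell} together with $j^j\le e^jj!$, we also find
\begin{equation*}
\int U^2e^{2\eta|U|}d\Pi_{t-1}\le e^2k_0^2m_t^2\sum_{k\ge0}(k+1)(k+2)(2ek_0\eta m_*)^k\le120k_0^2v.
\end{equation*}
The inequality $e^y\le1+y+y^2e^{|y|}/2$ and \eqref{eq:J} now yield
\begin{equation*}
\E_{t-1}\{Z_t/Z_{t-1}\}\le1-\eta av/4+240\eta^2k_0^2v\le1.
\end{equation*}
This proves the claim, and therefore $\log Z_n\le C-c_1N_n$.

For $t\in\A$ we have $\overline{G}_t\le\eta\tau=c_1$, and for $t\notin\A$ we have $\overline{G}_t\le\eta\overline{D}_t$. The two lemmas thus give
\begin{equation}\label{eq:G}
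\sum_{t=1}^nG_t(u_t)\ge c_1N_n-CL_n,\quad\|\delta\|\le1.
\end{equation}
Taking $\delta=0$ shows that $N_n\le CL_n$.

\emph{Step 3: the errors indexed by $\A$.} Let $t_1<t_2<\cdots$ enumerate $\A$. Put $y_k=|\epsilon_{t_k}|^{\alpha}$, with $y_k=0$ if $t_k=\infty$. As $\{t_k=t\}\in\F_{t-1}$, (A3) gives $\Pb(y_k>x\mid\F_{t_{k-1}})\le\Pb(W^{\alpha}>x)$. Consequently $\sum_k\Pb(y_k>k)<\infty$ and $\sum_kk^{-2}\E\{\min(y_k,k)^2\}<\infty$, while the conditional means of the $y_k$ are at most $\E\{W^{\alpha}\}$. The Borel--Cantelli lemma, martingale convergence and Kronecker's lemma imply $\sum_{k\le N}y_k\le CN$ for all $N$. Since $\alpha\le1$,
\begin{equation*}
\sum_{t\in\A,\,t\le n}|\epsilon_t|\le\Big(\sum_{k\le N_n}y_k\Big)^{1/\alpha}\le CL_n^{1/\alpha}.
\end{equation*}
By \eqref{eq:J}, $\eta J_t\ge G_t-\eta(2|\epsilon_t|+\ell_0)$ for $t\in\A$. Together with \eqref{eq:G}, this gives $\sum_{t\le n}J_t(u_t)\ge-CL_n^{1/\alpha}$. In other words, the random variable
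\begin{equation*}
\Xi=\sup_n\sup_{\|\delta\|\le1}L_n^{-1/\alpha}\Big\{\vartheta\sum_{t=1}^nB_t(u_t)+\vartheta\sum_{t=1}^n\sigma_tu_t-R_n(\delta)\Big\}
\end{equation*}
is almost surely finite.

\emph{Step 4: removing the signs.} Let $\Pb_{\sigma}$ denote probability over the signs with the data held fixed. By Fubini's theorem, for almost every realization of the data there is a smallest positive integer $k$ with $\Pb_{\sigma}(\Xi\le k)>29/32$. Fix $n$ and $\delta$. The sum $\sum_{t\le n}\sigma_tu_t$ is symmetric and its fourth moment is at most three times its squared variance. Hence, by the Paley--Zygmund inequality,
\begin{equation*}
\Pb_{\sigma}\Big\{\sum_{t=1}^n\sigma_tu_t\ge\frac12\Big(\sum_{t=1}^nu_t^2\Big)^{1/2}\Big\}\ge\frac3{32}.
\end{equation*}
The two events intersect, so
\begin{equation*}
R_n(\delta)\ge\frac{\vartheta}2\Big(\sum_{t=1}^nu_t^2\Big)^{1/2}+\vartheta\sum_{t=1}^nB_t(u_t)-kL_n^{1/\alpha}.
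\end{equation*}
Since $k$ depends on neither $n$ nor $\delta$, the proposition follows from \eqref{eq:B}.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:sharp}}

Our design adds occasional large regressors to two coordinates with a common explosive root. Common explosive roots are known to make least squares inconsistent in vector autoregressions \citep{PM13}.

Put $T_n=\sum_{t\le n}|\epsilon_t|$. There is a constant $c_0\in(0,1]$ such that, almost surely, $\sum_{t\le n}\rho(\epsilon_t)\ge c_0T_n$ for large $n$. For a finite mean this is the strong law of large numbers. Otherwise it follows from $\rho(x)\ge\ell|x|-\ell_0$ and $T_n/n\to\infty$. Let $r=1+8/c_0$. Let $g_t=c_0mt^{\gamma}/16$ for $t\in\{2,4,8,\ldots\}$ and $g_t=0$ otherwise, and define
\begin{equation*}
w_1=0,\qquad w_{t+1}=r(w_t-\epsilon_t),\qquad x_t=(r^t,\ w_t+g_t)^{\top}.
\end{equation*}

\emph{The eigenvalues.} We have $w_t=-\sum_{s<t}r^{t-s}\epsilon_s$, and $\sum_sr^{-s}|\epsilon_s|<\infty$ almost surely. Thus $|w_t+g_t|\le Cr^t$ and $L_n\le Cn$. Let $t$ be the largest power of two below $n$, so that $t\ge n/2$. For large $n$ we have $g_{t+1}=0$ and
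\begin{equation*}
u_{t+1}-ru_t=-r\delta_2(\epsilon_t+g_t).
\end{equation*}
The Borel--Cantelli lemma gives $\epsilon_{2^j}=o(2^j)$, so $|\epsilon_t+g_t|\ge g_t/2$ for large $n$. Hence $|\delta_2|\le Cn^{-\gamma}(\delta^{\top}S_n\delta)^{1/2}$. Moreover $|\delta_1|\le r^{-n}|u_n|+C|\delta_2|$. It follows that $\lambda_n\ge n^{2\gamma}/C$ for large $n$, which proves the first assertion.

\emph{The estimator.} Fix a large $n$ and put $v_t=\sum_{s=t}^nr^{t-s}\epsilon_s$ and $y=\delta_1-\delta_2\sum_{s\le n}r^{-s}\epsilon_s$. Then
\begin{equation*}
u_t=yr^t+\delta_2(v_t+g_t),\qquad\sum_{t=1}^n|v_t-\epsilon_t|\le\frac{T_n}{r-1}=\frac{c_0T_n}8,\qquad\sum_{t=1}^ng_t\le\frac{c_0T_n}8.
\end{equation*}
At $y=0$ and $\delta_2=1$, the objective $\sum_t\rho(\epsilon_t-u_t)$ is therefore at most $c_0T_n/4$. If $|\delta_2|\le c_0/8$, then, since $\sum_t|v_t+g_t|\le2T_n$, the objective is at least $\sum_t\rho(\epsilon_t-yr^t)-c_0T_n/4$. Hence every minimizer has $|\delta_2|>c_0/8$ provided that
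\begin{equation}\label{eq:need}
\sum_{t=1}^n\rho(\epsilon_t-yr^t)>c_0T_n/2\quad\text{for all }y\in\R.
\end{equation}

Let $K=1+2/\ell$ and fix an integer $k$ with $2Kr^{-k}\le c_0/8$. If $|y|r^n\ge KT_n$, the last term in \eqref{eq:need} is at least $2T_n-\ell_0$, which suffices for large $n$. Otherwise $\sum_{t\le n-k}|y|r^t\le c_0T_n/8$, and the first $n-k$ terms sum to at least $7c_0T_n/8-(T_n-T_{n-k})$. So \eqref{eq:need} holds whenever $T_n-T_{n-k}\le c_0T_n/4$. By exchangeability the ratio $(T_n-T_{n-k})/T_n$, with $0/0=0$, has mean at most $k/n$, so this event has probability tending to one. If the mean is finite, the ratio tends to zero almost surely. The theorem follows with $c=c_0/8$. \qed

\subsection*{Proofs of Theorem~\ref{thm:finite} and Corollary~\ref{cor:bounded}}

We first show that, with probability at least $1-2e^{-z}$,
\begin{equation}\label{eq:uniform}
R_n(\delta)\ge\frac a8\sum_{t=1}^nu_t^2-\frac{\mu}2\|\delta\|^2-\frac{7b\Gamma_n}{a^2}-\frac{4z}a\quad\text{for all $n$ and $\delta$ with }\max_{t\le n}|u_t|\le\kappa.
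\end{equation}
Suppose that $\mathcal{H}=\R^d$. Take $\nu=\mu/a$, so that $H_n=\Gamma_n$, and take $\tau=\sqrt2/a$. Put
\begin{equation*}
G_t(u)=aD_t(u)+a^2(u^2-\kappa|u|)_+,\qquad g(u)=a^2u^2/2.
\end{equation*}
The function $G_t$ is convex and equals $aD_t$ on $[-\kappa,\kappa]$. By \eqref{eq:huber}, $\E_{t-1}\{G_t(u)\}\ge a^2u^2$. Since $|D_t(u)|\le|u|$, Hoeffding's lemma gives $\E_{t-1}\{e^{g(u)-G_t(u)}\}\le1$. Thus $Z_n$ is a supermartingale. By Ville's inequality and Lemma~\ref{lem:bar}, with probability at least $1-2e^{-z}$ we have, for all $n$,
\begin{equation*}
\log Z_n\le z,\qquad\sum_{t=1}^n\overline{G}_t\le a\sum_{t=1}^n\overline{D}_t+a^2\tau^2\Gamma_n\le\Big(\frac{4b}a+2\Big)\Gamma_n+\sqrt2z.
\end{equation*}
Inserting these bounds in Lemma~\ref{lem:mix}, dividing by $a$ and using $a\le b$ gives \eqref{eq:uniform}.

For a general $\mathcal{H}$, fix $N$ and apply the Gram--Schmidt procedure to $x_1,\ldots,x_N$, inserting a zero vector whenever no new direction appears. The coordinate vectors of the $x_t$ are predictable elements of $\R^N$ with the same Gram matrices. Passing to the coordinates of $\delta$ preserves $u_1,\ldots,u_N$ and does not increase the norm. So \eqref{eq:uniform} holds for $n\le N$ with probability at least $1-2e^{-z}$, and we may let $N\to\infty$.

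It remains to localize the estimator. As in the smoothing spline analysis of \citet{Ka20}, we work in the penalty-dependent norm, which controls the fitted values through \eqref{eq:range}. Let $\beta+\delta\in\Theta$ and $\|\delta\|_n=r_n$. Using \eqref{eq:uniform} and $2\|\beta\|\|\delta\|\le\|\delta\|^2/4+4\|\beta\|^2$, we obtain
\begin{equation*}
R_n(\delta)+\mu\|\beta+\delta\|^2-\mu\|\beta\|^2\ge\frac{\|\delta\|_n^2}8-\frac{7r_n^2}{60}>0.
\end{equation*}
Theorem~\ref{thm:finite} follows from the convexity of the objective function and of $\Theta$.

For Corollary~\ref{cor:bounded} take $\mu=1$. Almost surely \eqref{eq:uniform} holds for some integer $z$, and $\Gamma_n=O(L_n)$. On the event in the corollary, for any fixed $K$ and large $n$, every $\delta$ with $\|\delta\|^2=KL_n/\lambda_n$ satisfies $\max_{t\le n}|u_t|\le\kappa$. For such $\delta$ we get $R_n(\delta)\ge aKL_n/16-CL_n$, which is positive when $K$ is large. \qed

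\subsection*{Proof of Theorem~\ref{thm:AR}}

We first show that, almost surely, for all large $n$,
\begin{equation}\label{eq:excite}
\sum_{t=1}^n\min\{(x_t^{\top}\delta)^2,1\}\ge cn\|\delta\|^2,\quad\|\delta\|\le1.
\end{equation}
Put $\xi_t=(\epsilon_{t-1},\ldots,\epsilon_{t-p})^{\top}$. For $t>p$ we have $u_t-\sum_j\beta_ju_{t-j}=\xi_t^{\top}\delta$. Hence, for any $K\ge1$,
\begin{equation*}
(1+\|\beta\|^2)\sum_{j=0}^p\min(u_{t-j}^2,1)\ge\min\{(\xi_t^{\top}\delta)^2,1\}\ge K^{-2}(\xi_t^{\top}\delta)^2\mathcal{I}(\|\xi_t\|\le K).
\end{equation*}
As the errors are non-degenerate, $\E\{\xi_t\xi_t^{\top}\mathcal{I}(\|\xi_t\|\le K)\}$ is positive definite for large $K$. The ergodic theorem now gives \eqref{eq:excite}.

Write $x_{t+1}=\Phi x_t+\epsilon_te_1$, where $\Phi$ is the companion matrix and $e_1$ is the first unit vector. In case (i), $\|\Phi^t\|$ grows at most polynomially and $|\epsilon_t|\le Ct^{1/\alpha}$, so $L_n=O(\log n)$. Proposition~\ref{prop:main} and \eqref{eq:excite} give $R_n(\delta)\ge cn\|\delta\|^2-C\log^{1/\alpha}n$ for $\|\delta\|\le1$ and large $n$. This proves (i).

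For (ii) we may assume that there is an explosive root. Following \citet{LW83}, we separate the explosive part of the process. Let $P$ be the spectral projection of $\Phi$ onto the invariant subspace $E$ belonging to the roots of modulus above one. Let $q=\dim E$, let $\Psi$ be the restriction of $\Phi$ to $E$, and choose $\varrho>1$ with $\|\Psi^{-j}\|\le C\varrho^{-j}$. Put $w_t=Px_t$ and $s_t=x_t-w_t$. Since $|\epsilon_t|\le Ct$, the sequence $s_t$ grows at most polynomially, and
\begin{equation*}
w_t=\Psi^{t-1}\zeta+O(t),\qquad\text{where}\quad\zeta=w_1+\sum_{j\ge1}\epsilon_j\Psi^{-j}Pe_1.
\end{equation*}

We claim that $\zeta,\Psi^{-1}\zeta,\ldots,\Psi^{1-q}\zeta$ almost surely form a basis of $E$. If they do not, they span a proper invariant subspace of $E$. Then $v^{\top}\zeta=0$ for some complex left eigenvector $v$ of $\Phi$ whose eigenvalue $\omega$ satisfies $|\omega|>1$. A left eigenvector of a companion matrix is determined by its eigenvalue and its first entry. So we may take $v_1=1$, and there are only finitely many candidates. For each of them, $v^{\top}\zeta=v^{\top}x_1+X$, where $X=\sum_{j\ge1}\omega^{-j}\epsilon_j$ is independent of $x_1$. It therefore suffices to show that $X$ has no atoms.

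We have $\omega X=\epsilon_1+X'$, where $X'$ is a copy of $X$ independent of $\epsilon_1$. If $X$ has atoms, let $\mathcal{M}$ be the finite set of those with maximal mass. Maximality forces $\omega x-\epsilon_1\in\mathcal{M}$ almost surely, for every $x\in\mathcal{M}$. A map that expands distances can send a finite set into itself only if the set is a singleton. Then $\epsilon_1$ is degenerate, a contradiction. This proves the claim.

Now fix $r_0\in(0,1]$ so small that $\delta^{\circ}=\delta-P^{\top}\delta$ has norm at most one whenever $\|\delta\|=r_0$. Suppose that $\|\delta\|=r_0$ and $R_n(\delta)\le0$. By \eqref{eq:coercive} and the strong law of large numbers, $\sum_{t\le n}|u_t|\le Cn$. Hence $|\delta^{\top}\Psi^{t-1}\zeta|\le Cn^k$ for all $t\le n$ and some constant $k$. Taking $t=n,\ldots,n-q+1$ and using the claim, we get $|\delta^{\top}\Psi^{n-1}y|\le Cn^k\|y\|$ for all $y\in E$. It follows that
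\begin{equation*}
\|P^{\top}\delta\|\le Cn^k\varrho^{-n},\qquad|w_t^{\top}\delta|\le Cn^{k+1}\varrho^{t-n}\quad(t\le n).
\end{equation*}
Put $n'=n-\lceil\sqrt n\rceil$. Since $D_t$ is $1$-Lipschitz and $D_t\ge-|\epsilon_t|$,
\begin{equation*}
R_n(\delta)\ge\sum_{t\le n'}D_t(s_t^{\top}\delta)-\sum_{t\le n'}|w_t^{\top}\delta|-\sum_{n'<t\le n}|\epsilon_t|.
\end{equation*}
The second sum is $o(1)$, and the third is $o(n)$ by the strong law. To the first sum we apply Proposition~\ref{prop:main} with the predictable regressors $s_t$, whose Gram matrix grows at most polynomially. As $s_t^{\top}\delta=x_t^{\top}\delta^{\circ}$, \eqref{eq:excite} shows that this sum is at least $cn'\|\delta^{\circ}\|^2-C\log n$. For large $n$ we have $\|\delta^{\circ}\|\ge r_0/2$ and thus $R_n(\delta)>0$, a contradiction.

All these bounds are uniform in $\delta$. So $R_n$ is eventually positive on the sphere of radius $r_0$, and $\|\bhat-\beta\|<r_0$. Letting $r_0\to0$ along a sequence completes the proof. \qed

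\begin{thebibliography}{99}

\bibitem[Abbasi-Yadkori(2012)]{AY12} Abbasi-Yadkori, Y. (2012). \emph{Online Learning for Linearly Parametrized Control Problems}. PhD thesis, University of Alberta.

\bibitem[Abbasi-Yadkori et al.(2011)]{APS11} Abbasi-Yadkori, Y., P\'al, D. and Szepesv\'ari, C. (2011). Improved algorithms for linear stochastic bandits. \emph{Advances in Neural Information Processing Systems} 24.

\bibitem[Brazitikos et al.(2014)]{BGVV14} Brazitikos, S., Giannopoulos, A., Valettas, P. and Vritsiou, B.-H. (2014). \emph{Geometry of Isotropic Convex Bodies}. American Mathematical Society.

\bibitem[Catoni(2007)]{Ca07} Catoni, O. (2007). \emph{PAC-Bayesian Supervised Classification}. Institute of Mathematical Statistics.

\bibitem[Chen et al.(1999)]{CHY99} Chen, K., Hu, I. and Ying, Z. (1999). Strong consistency of maximum quasi-likelihood estimators in generalized linear models with fixed and adaptive designs. \emph{Ann. Statist.} 27, 1155--1163.

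\bibitem[Clerico et al.(2025)]{CFKN25} Clerico, E., Flynn, H., Kot\l{}owski, W. and Neu, G. (2025). Confidence sequences for generalized linear models via regret analysis. arXiv:2504.16555.

\bibitem[Davis et al.(1992)]{DKL92} Davis, R. A., Knight, K. and Liu, J. (1992). M-estimation for autoregressions with infinite variance. \emph{Stochastic Process. Appl.} 40, 145--180.

\bibitem[de la Pe\~na et al.(2004)]{dKL04} de la Pe\~na, V. H., Klass, M. J. and Lai, T. L. (2004). Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws. \emph{Ann. Probab.} 32, 1902--1933.

\bibitem[Gross and Steiger(1979)]{GS79} Gross, S. and Steiger, W. L. (1979). Least absolute deviation estimates in autoregression with infinite variance. \emph{J. Appl. Probab.} 16, 104--116.

\bibitem[Hazan et al.(2007)]{HAK07} Hazan, E., Agarwal, A. and Kale, S. (2007). Logarithmic regret algorithms for online convex optimization. \emph{Mach. Learn.} 69, 169--192.

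\bibitem[Herce(1996)]{He96} Herce, M. A. (1996). Asymptotic theory of LAD estimation in a unit root process with finite variance errors. \emph{Econometric Theory} 12, 129--153.

\bibitem[Janz(2026)]{Ja26} Janz, D. (2026). Self-normalised Bennett inequalities for Hilbert-valued martingales. arXiv:2608.15874.

\bibitem[Kalogridis(2020)]{Ka20} Kalogridis, I. (2020). Asymptotics for M-type smoothing splines with non-smooth objective functions. arXiv:2002.04898.

\bibitem[Kalogridis(2026)]{Ka26} Kalogridis, I. (2026). Generalized nonparametric regression in reproducing kernel Hilbert spaces: consistency and rates of convergence. arXiv:2606.22993.

\bibitem[Kim and Lavaei(2026)]{KL26} Kim, J. and Lavaei, J. (2026). Huber-based robust system identification with near-optimal guarantees across independent and adversarial regimes. arXiv:2603.27586.

\bibitem[Lai and Wei(1982)]{LW82} Lai, T. L. and Wei, C. Z. (1982). Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. \emph{Ann. Statist.} 10, 154--166.

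\bibitem[Lai and Wei(1983)]{LW83} Lai, T. L. and Wei, C. Z. (1983). Asymptotic properties of general autoregressive models and strong consistency of least-squares estimates of their parameters. \emph{J. Multivariate Anal.} 13, 1--23.

\bibitem[Phillips and Magdalinos(2013)]{PM13} Phillips, P. C. B. and Magdalinos, T. (2013). Inconsistent VAR regression with common explosive roots. \emph{Econometric Theory} 29, 808--837.

\bibitem[Pollard(1991)]{Po91} Pollard, D. (1991). Asymptotics for least absolute deviation regression estimators. \emph{Econometric Theory} 7, 186--199.

\bibitem[Skouras(2000)]{Sk00} Skouras, K. (2000). Strong consistency in nonlinear stochastic regression models. \emph{Ann. Statist.} 28, 871--879.

\bibitem[Zheng and Guo(2024)]{ZG24} Zheng, X. and Guo, L. (2024). $L_1$-based adaptive identification with saturated observations. arXiv:2412.10695.

\end{thebibliography}

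\end{document}
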